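\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\win}{w^{\mathrm{in}}}
\newcommand{\wout}{w^{\mathrm{out}}}
\newcommand{\Psat}{P_{\mathrm{sat}}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\pp}{\mathsf{p}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{frontmatter}

\title{Switching with arbitrary power gain in coupled phononic crystals via competing wave mixing processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two-channel, variable stiffness phononic crystal of Lee, Chong, Kevrekidis and Yang can operate as an asymptotically ideal acoustic transistor. The linear mechanism originally proposed for this crystal can magnify a force, but it cannot provide power gain. We instead let two exact three-wave resonances compete for the energy of the primary wave. For any prescribed gain $G\ge2$, a uniform crystal of $N$ particles then multiplies the control power by $G$, and it remains linear until a fraction $1-O(1/N)$ of the primary power has been converted, uniformly in $G$. The device is off without a control wave and does not latch. Its gain depends neither on the phase of the control nor, over a fourfold range, on the primary power. We prove these properties for the full nonlinear lattice and for all times, when the amplitude and the coupling to the external waveguides are sufficiently small.
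\end{abstract}

\end{frontmatter}

\section{Introduction}

Phononic crystals (PCs) guide and filter vibrations through their periodic structure, which makes them a natural platform for processing signals mechanically \cite{Maldovan}. Nonlinear PCs have been used to build rectifiers \cite{Boechler} as well as switches and logic elements \cite{LiSwitch}. A transistor is more demanding than a switch, because the wave that it releases must carry more power than the wave that controls it.

Several routes to such a device have been explored. Hatanaka \textit{et al.} controlled phonon transfer in an array of electromechanical resonators \cite{Hatanaka}. Liang \textit{et al.} designed a structure in which a weak tone controls a stronger one \cite{Liang}, and Bilal \textit{et al.} switched and cascaded vibrations in a bistable metamaterial \cite{Bilal}. Malishava and Khomeriki obtained digital amplification by triggering gap solitons in an oscillator ladder \cite{Khomeriki,Malishava}. Romero \textit{et al.} demonstrated a nanomechanical gate whose gain comes from the jump of a pumped Duffing resonator \cite{Romero}. The last two mechanisms hold the supply wave near a threshold and need a control wave with a definite phase relative to it.

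Following work on helicoidal PCs \cite{HPC}, Lee \textit{et al.} proposed a crystal in which a primary (axial) channel and a control (torsional) channel modify each other's stiffness \cite{Lee}. They showed that the control can cancel the transmitted primary wave, and they found numerically that the output force can exceed the control force. Their mechanism is linear interference. The off state therefore needs a control of exactly the right amplitude and phase, and, as we show in Section 2, there is no power gain.

Three-wave mixing is a classical source of gain, and it has recently been proposed for optical transistors \cite{Kim}. Its weakness is that the gain falls as the pump is depleted \cite{Roy}, which has motivated numerical searches for more efficient circuits \cite{Hougland}. Two earlier ideas allow us to avoid this. The first is gain clamping, in which an auxiliary oscillation stabilizes an optical amplifier \cite{Zirngibl}; Malik and Marhic applied it to a fiber parametric amplifier \cite{Malik}. The second is an exact relation among three frequencies of a monatomic chain \cite{Rink,Bustamante}. In a periodic chain this triad violates the wavenumber condition, but we will see that free ends make it interact.

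In this study we prove that the crystal of Ref.~\cite{Lee}, attached to three waveguides, approaches the ideal characteristic
\[
 \text{output power}=\min\{G\times\text{control power},\ \text{primary power}\}
\]
with arbitrarily large $G$. To our knowledge, no earlier phononic transistor has been shown to combine arbitrary linear gain with nearly complete use of its supply. We first formulate the model and the limitation of its linear regime. We then identify four resonant modes and find their steady response. Next we choose the design parameters and state the result for the full lattice. Three technical steps are proved in the Appendix. The study is entirely analytical.

\section{Theoretical Model of the Coupled Phononic Crystal With Three Ports}

We consider $N$ particles with axial displacements $u_n$ and rotations $\theta_n$. The deformations of the bonds $1\le n\le N-1$ are $\delta_n=\delta_0+u_n-u_{n+1}$ and $\alpha_n=\alpha_0+\theta_n-\theta_{n+1}$, where $\delta_0,\alpha_0>0$ describe the static preload. The power-law model of Ref.~\cite{Lee} reads
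\begin{equation}\label{eq:eom}
\begin{aligned}
 M\ddot u_n&=K_a\left(\delta_{n-1}^p\alpha_{n-1}^r-\delta_n^p\alpha_n^r\right),\\
 I\ddot\theta_n&=K_\theta\left(\delta_{n-1}^q\alpha_{n-1}^s-\delta_n^q\alpha_n^s\right).
\end{aligned}
\end{equation}
We set $\delta_N=\delta_0$ and $\alpha_N=\alpha_0$, so that the ends carry the constant preload and are otherwise free.

Power gain is meaningful only if the bonds do no net work over a cycle. We therefore take $p=q-1$, $s=r-1$ and $rK_a=qK_\theta$, so that the forces derive from the bond energy $W=(K_a/q)\delta^q\alpha^r$. The linear parameters of Ref.~\cite{Lee} are then $\omega_a^2=pK_a\delta_0^{p-1}\alpha_0^r/M>0$ and
\begin{equation}\label{eq:par}
 \epsilon_u=\frac{r}{q-1},\qquad \frac{\epsilon_\theta}{\rho}=\frac{q}{r-1},\qquad
 \rho=\frac{r(r-1)}{q(q-1)}\frac{M\delta_0^2}{I\alpha_0^2}.
\end{equation}
Throughout, we assume
\begin{equation}\label{eq:class}
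 \rho,\epsilon_u,\epsilon_\theta>0,\qquad \kappa:=\epsilon_u\epsilon_\theta/\rho<9/25 .
\end{equation}
Every such linear design has a conservative realization, since Eq.~\eqref{eq:par} gives
\[
 q=-\frac{(1+\epsilon_u)\epsilon_\theta/\rho}{1-\kappa}<0,\qquad
 r=-\frac{\epsilon_u(1+\epsilon_\theta/\rho)}{1-\kappa}<0 .
\]
Thus $K_a<0$, and $W$ is a positive inverse-power energy. The principal example of Ref.~\cite{Lee}, $(\rho,\epsilon_u,\epsilon_\theta)=(1.5,1,0.5)$, has $\kappa=1/3$ and $W\propto\delta^{-1}\alpha^{-2}$. Its transistor example $(1.5,1,0.078)$ also satisfies Eq.~\eqref{eq:class}.

We use the coordinates $y_n=(\sqrt M u_n,\sqrt I\theta_n)$. Let $\mathsf K$ and $\mathsf T$ be the second and third derivatives of $W$ with respect to $y_n-y_{n+1}$ at equilibrium. The eigenvalues of $\mathsf K$ are
\begin{equation}\label{eq:speeds}
 c_{H,L}^2=\tfrac12\omega_a^2\left[1+\rho\pm\sqrt{(1-\rho)^2+4\epsilon_u\epsilon_\theta}\right]>0 ,
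\end{equation}
and they define the higher and lower dispersion branches. Since $\mathsf K_{12}>0$, the eigenvectors are $e_H=(\cos\beta,\sin\beta)$ and $e_L=(\sin\beta,-\cos\beta)$ with $0<\beta<\pi/2$.

The derivative of $W$ along $e_H$ is a combination of $\delta^{q-1}\alpha^r$ and $\delta^q\alpha^{r-1}$ with negative coefficients. Each of these monomials has a positive definite Hessian, because its logarithm does. Hence
\begin{equation}\label{eq:cubic}
 \mathsf T(e_H,e_H,e_H)<0,\qquad \mathsf T(e_H,e_L,e_L)<0 .
\end{equation}

We attach three nondispersive waveguides, or ports: an axial primary port $P$, a torsional control port $C$, and an axial output port $O$. Port $J$ has impedance $Z_J$ and acts on one component of one $y_n$, whose velocity we denote by $v_J$. If $\win_J$ is the incident wave, the force on that component and the outgoing wave are
\begin{equation}\label{eq:port}
 2\sqrt{Z_J}\,\win_J-Z_Jv_J,\qquad \wout_J=\sqrt{Z_J}\,v_J-\win_J .
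\end{equation}
The power delivered to the crystal is $(\win_J)^2-(\wout_J)^2$, so the square of a wave is its power. No wave is incident at the output port.

This balance settles the linear regime. Consider two motions of the linearized crystal that start from rest with the same primary input. Their difference is a motion with no primary input, and its stored energy is nonnegative. Denoting differences by $\Delta$, we obtain
\begin{equation}\label{eq:nogo}
 \int_0^t(\Delta\wout_O)^2\,dt'\le\int_0^t(\Delta\win_C)^2\,dt' .
\end{equation}
This holds for every length, waveform and choice of impedances. A linear crystal can magnify a force, as a lever does, but its incremental power gain is at most one.

\section{Analytical Results of Resonant Wave Mixing}

\subsection{Selection of four modes}

Let $x=\pi/(2N)$ and $\sigma_j=2\sin jx$. Besides two rigid motions, the free crystal has the modes $(H,j)$ and $(L,j)$, $1\le j\le N-1$. Their frequencies are $c_{H,L}\sigma_j$ and their shapes are $\phi_j(n)e_{H,L}$, where
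\[
 \phi_j(n)=\sqrt{2/N}\cos((2n-1)jx),\qquad
 \phi_j(n)-\phi_j(n+1)=\sqrt{2/N}\,\sigma_j\sin(2njx).
\]
Three modes with indices $j,k,l$ and polarizations $e,e',e''$ are coupled by the cubic coefficient
\begin{equation}\label{eq:B}
 B=(2/N)^{3/2}\,\mathsf T(e,e',e'')\,\sigma_j\sigma_k\sigma_l\,S ,
\end{equation}
where $S=\sum_{n=1}^{N-1}\sin(2njx)\sin(2nkx)\sin(2nlx)$. The sum $\sum_n\sin(2njx)$ equals $\cot jx$ for odd $j$ and vanishes for even $j$. Thus $S=0$ when $j+k+l$ is even, and otherwise
\begin{equation}\label{eq:S}
 4S=\cot(j+k-l)x+\cot(j-k+l)x+\cot(k+l-j)x-\cot(j+k+l)x .
\end{equation}

We take $N=3m$, where $m\ge11$ is a prime with $m\equiv5\pmod 6$. There are infinitely many such primes, and $2mx=\pi/3$. We single out four \textit{active} modes:
\[
\begin{array}{ll}
 \text{mode 1 (signal): }(H,2m-1),\qquad&\text{mode 2 (idler): }(H,1),\\
 \text{mode 3 (pump): }(H,2m+1),&\text{mode 4 (clamp): }(L,2m).
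\end{array}
\]
The preload will be chosen in Section 4 so that
\begin{equation}\label{eq:tune}
 c_H/c_L=R_N:=2\sigma_{2m}/\sigma_{2m+1}=2-O(1/N).
\end{equation}
The identity $\sin(\pi/3-x)+\sin x=\sin(\pi/3+x)$ and Eq.~\eqref{eq:tune} give two exact resonances,
\begin{equation}\label{eq:res}
 \omega_3=\omega_1+\omega_2,\qquad \omega_3=2\omega_4 .
\end{equation}
The signal and the pump both lie between the cutoffs $2c_L$ and $2c_H$, which is the switching band of Ref.~\cite{Lee}.

From Eq.~\eqref{eq:S} and the identity $3\cot3x=\sum_{l=0}^2\cot(x+l\pi/3)$, the overlaps of the two triads are
\begin{equation}\label{eq:overlaps}
 S_{123}=-\tfrac12\cot3x,\qquad
 S_{344}=\tfrac14\left[\cot(\tfrac\pi3-x)+2\cot(\tfrac\pi3+x)-\cot x\right].
\end{equation}
Both are negative, since $x\le\pi/66$. By Eq.~\eqref{eq:cubic}, the mixing constants
\[
 g=B_{123}/\sqrt{8\omega_1\omega_2\omega_3},\qquad h=B_{344}/\sqrt{8\omega_3\omega_4^2}
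\]
are positive. In the first part of the Appendix we prove that all $2N-2$ nonzero frequencies are distinct, and that Eq.~\eqref{eq:res} lists every resonant triad with $B\neq0$ that contains an active mode.

\subsection{Interaction of the primary and control waves}

We introduce a small parameter $\varepsilon$ and set $Z_J=\varepsilon z_J$. Let $\varepsilon Q_k$ be the coordinate of mode $k$, and let $d_{Jk}$ be $\sqrt{z_J}$ times the component of that mode at port $J$. Equations \eqref{eq:eom} and \eqref{eq:port} become
\begin{equation}\label{eq:modal}
\begin{split}
 \ddot Q_k+\omega_k^2Q_k={}&\varepsilon\sum_Jd_{Jk}\Big(2\varepsilon^{-3/2}\win_J-\sum_ld_{Jl}\dot Q_l\Big)\\
 &-\frac\varepsilon2\sum_{l,l'}B_{kll'}Q_lQ_{l'}+O(\varepsilon^2),
\end{split}
\end{equation}
and the outgoing waves are
\begin{equation}\label{eq:out}
 \wout_J=\varepsilon^{3/2}\sum_kd_{Jk}\dot Q_k-\win_J .
\end{equation}
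The decay rate of an oscillating mode through port $J$ is $\gamma_{Jk}=d_{Jk}^2/2$, and its total rate is $\gamma_k=\sum_J\gamma_{Jk}$. We also define
\begin{equation}\label{eq:consts}
 \Lambda=\frac{\gamma_4}{h},\qquad \Gamma=g\Lambda,\qquad
 P_*=\varepsilon^3\frac{\omega_3\gamma_3^2\Lambda^2}{2\gamma_{P3}},\qquad
 \eta=\frac{\omega_1\gamma_{P3}}{\omega_3\gamma_3}.
\end{equation}
Here $P_*$ is the threshold power for exciting the clamp mode, and $\eta$ will be the conversion efficiency.

The incident waves are
\begin{equation}\label{eq:inputs}
\begin{aligned}
 \win_P&=\sqrt{2P_*}\left[-\mu\cos\omega_3t+\Big(\frac{\gamma_{P3}\gamma_4}{\gamma_3\gamma_{P4}}\,\nu^3\Big)^{1/2}\cos\omega_4t\right],\\
 \win_C&=\sqrt{2P_*}\,\re\left(\chi e^{\ii\omega_1t}\right).
\end{aligned}
\end{equation}
The envelopes $\mu\in[3/2,3]$ and $\chi\in\mathbb C$, $|\chi|\le3$, may depend on the slow time $\tau=\varepsilon t$. The primary and control powers are $P_P=\mu^2P_*$ and $P_C=|\chi|^2P_*$. The second term of $\win_P$ is a fixed weak subharmonic, of relative power $O(\nu^3)$, which seeds the clamp mode. Given the desired gain $G\ge2$, we take any $0<\nu\le1/(NG)$.

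We define complex amplitudes by
\[
 \dot Q_k+\ii\omega_kQ_k=\pm\Lambda\sqrt{2\omega_k}\,a_ke^{\ii\omega_kt},
\]
with the minus sign for mode 3 only. Then $\dot a_k=\pm e^{-\ii\omega_kt}(\ddot Q_k+\omega_k^2Q_k)/(\Lambda\sqrt{2\omega_k})$. Our ports will have $d_{C1},d_{P3},d_{P4}>0$. Collecting the nonoscillating terms of Eq.~\eqref{eq:modal}, with a prime for $d/d\tau$, we find
\begin{equation}\label{eq:avg}
\begin{aligned}
 a_1'&=-\gamma_1a_1+\Gamma a_3\bar a_2+f_1,\\
 a_2'&=-\gamma_2a_2+\Gamma a_3\bar a_1,\\
 a_3'&=-\gamma_3a_3-\Gamma a_1a_2-\tfrac12\gamma_4a_4^2+\gamma_3\mu,\\
 a_4'&=-\gamma_4a_4+\gamma_4a_3\bar a_4+f_4,
\end{aligned}
\end{equation}
where $f_1=\chi\sqrt{\gamma_{C1}\gamma_3/\eta}$ and $f_4=\sqrt{2\gamma_3\gamma_4\nu^3}$. Each inactive amplitude obeys $a_k'=-\gamma_ka_k$ plus terms quadratic in inactive amplitudes. The axial and torsional rigid velocities decay at the rates $(z_P+z_O)/N$ and $z_C/N$. The error made by dropping the oscillating terms is bounded, for all times, in the last part of the Appendix.

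\subsection{Clamping and saturation effects}

In Section 4 we choose the ports so that $\eta=1-O(1/N)$ and
\begin{equation}\label{eq:design}
 \gamma_{P1}=0,\qquad d_{O1}=-\sqrt G\,d_{C1},\qquad
 \Gamma^2=\gamma_2(\gamma_{O1}-\gamma_{C1}),\qquad \gamma_1\le\gamma_2 .
\end{equation}
In particular $\Gamma^2<\gamma_1\gamma_2$, so the signal and idler have a higher oscillation threshold than the clamp mode.

We look for a steady state $a^\st$ with $a_3^\st=b\in(0,1)$ and all inactive components zero. Equation \eqref{eq:design} gives $\gamma_1-\Gamma^2b^2/\gamma_2=2\gamma_{C1}D$, where
\begin{equation}\label{eq:D}
 D=1+\tfrac12(G-1)(1-b^2).
\end{equation}
The equations for modes 1, 2 and 4 yield
\begin{equation}\label{eq:steady}
 a_1^\st=\frac{f_1}{2\gamma_{C1}D},\qquad
 a_2^\st=\frac{\Gamma b}{\gamma_2}\,\overline{a_1^\st},\qquad
 a_4^\st=\frac{f_4}{\gamma_4(1-b)},
\end{equation}
and the pump equation becomes
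\begin{equation}\label{eq:balance}
 b(1+Y)+\frac{\nu^3}{(1-b)^2}=\mu,\qquad
 Y=\frac{X}{D^2},\qquad X=\frac{(G-1)P_C}{4\eta P_*}.
\end{equation}
For $0<b<1$, the left side increases from $\nu^3$ to infinity with slope at least one. There is thus exactly one root, and it depends smoothly on $\mu$ and $|\chi|^2$. By Eq.~\eqref{eq:out}, the wave leaving the output port at frequency $\omega_1$ is $-\sqrt G\,\win_C/D$. Its power is
\begin{equation}\label{eq:PO}
 P_O=\frac{GP_C}{D^2}=\frac{4\eta G}{G-1}\,P_*Y .
\end{equation}
There are two regimes, which we describe in terms of the saturation power
\begin{equation}\label{eq:Psat}
 \Psat=4(\mu-1)P_*=\left[1-(1-2/\mu)^2\right]P_P .
\end{equation}

Suppose first that $X\le\mu-1$, that is, $(G-1)P_C\le\eta\Psat$. Since $Y\le X$, Eq.~\eqref{eq:balance} gives $\nu^3/(1-b)^2\ge\mu(1-b)$. Hence $1-b\le\nu$ and
\begin{equation}\label{eq:flat}
 1\le D\le1+G\nu\le1+1/N .
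\end{equation}
This is the \textit{clamping} effect. When the control grows, the signal takes its additional power from the clamp mode. The pump amplitude, and with it the gain, stays fixed.

Now suppose that $X>\mu-1$. As $X$ increases, $b$ decreases, and so $Y=[\mu-\nu^3/(1-b)^2]/b-1$ increases. Comparison with $X=\mu-1$ gives
\[
 Y\ge(\mu-1)(1+1/N)^{-2}\ge1/4 .
\]
For an upper bound, Eq.~\eqref{eq:balance} implies $Y\le\mu-1+(1-b)(1+Y)$. Moreover, $|\chi|\le3$ gives
\[
 1-b\le\frac{2D}{G-1}=\frac{2\sqrt{X/Y}}{G-1}\le\frac{3}{\sqrt{\eta(G-1)Y}} .
\]
Since $1+Y\le5Y$, we obtain $Y\le\mu-1+15\sqrt{Y/(\eta(G-1))}$. This shows first that $Y$ is bounded, and then that $Y\le\mu-1+O(G^{-1/2})$. Combining the two regimes with Eq.~\eqref{eq:PO},
\begin{equation}\label{eq:char}
 P_O=\min\{GP_C,\Psat\}+O\!\left(N^{-1}+G^{-1/2}\right)P_P .
\end{equation}

\section{Design Parameters of the Crystal and Its Ports}

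We now show that Eqs.~\eqref{eq:tune} and \eqref{eq:design} can be met. The constants implied in this section and in Eq.~\eqref{eq:char} depend only on $q$ and $r$.

By Eq.~\eqref{eq:par}, changing the preload $\delta_0$ gives $\rho$ any positive value and leaves $\kappa$ unchanged. Equation \eqref{eq:speeds} implies
\[
 \frac{c_H}{c_L}+\frac{c_L}{c_H}=\frac{1+\rho}{\sqrt{\rho(1-\kappa)}} .
\]
For $\rho>1$, the right side increases with positive slope from $2/\sqrt{1-\kappa}<5/2$ to infinity. Hence $c_H/c_L=2$ at a unique $\rho_\infty>1$. For large $N$, Eq.~\eqref{eq:tune} holds at some $\rho=\rho_\infty+O(1/N)$. The angle $\beta$ and the ratio of the two constants in Eq.~\eqref{eq:cubic} converge to their values at $\rho_\infty$.

We attach the control port to particle $1$, the output port to particle $N$, and the primary port to particle $(m+1)/2$. At these sites, $\sqrt{N/2}\,\phi_j$ equals $\cos jx$, $(-1)^j\cos jx$ and $\cos(j\pi/6)$, respectively. Since $2m\equiv10\pmod{12}$, the primary port sits at a node of the signal mode, and $d_{C1},d_{P3},d_{P4}>0$. The output port damps every oscillating mode. We choose
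\[
 z_P=\frac{N}{\cos^2\beta},\qquad z_O=\zeta z_P,\qquad z_C=\frac{\zeta N}{G\sin^2\beta},
\]
with $\zeta>0$ still free. The decay rates are then
\[
\begin{array}{c|cccc}
 &k=1&k=2&k=3&k=4\\ \hline
 \gamma_{Pk}&0&3/4&3/4&\frac14\tan^2\beta\\
 \gamma_{Ok}&\zeta\cos^2(\frac\pi3-x)&\zeta\cos^2x&\zeta\cos^2(\frac\pi3+x)&\frac\zeta4\tan^2\beta\\
 \gamma_{Ck}&\gamma_{O1}/G&\gamma_{O2}/G&\gamma_{O3}/G&\frac{\zeta}{4G}\cot^2\beta
\end{array}
\]
All conditions of Eq.~\eqref{eq:design} now hold except the third, which reads
\begin{equation}\label{eq:zeta}
 (g/h)^2\gamma_4^2=(1-1/G)\,\gamma_2\gamma_{O1}.
\end{equation}

By Eq.~\eqref{eq:overlaps}, $S_{123}/S_{344}\to2/3$ as $N\to\infty$. Since $\sigma_1\le\pi/N$, Eq.~\eqref{eq:B} gives
\begin{equation}\label{eq:gh}
 \frac{g^2}{h^2}=\left[\frac{\mathsf T(e_H,e_H,e_H)\,S_{123}}{\mathsf T(e_H,e_L,e_L)\,S_{344}}\right]^2
 \frac{\sigma_1\sigma_{2m-1}}{3R_N^2}=O(1/N).
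\end{equation}
At $\zeta=0$, the left side of Eq.~\eqref{eq:zeta} is positive and the right side vanishes. For $0<\zeta\le1$, the left side is $O(1/N)$ and the right side is at least $3\zeta/32$. For large $N$ there is therefore a positive root
\[
 \zeta=O(1/N),\qquad\text{uniformly in }G\ge2 .
\]
It follows that $\gamma_{P3}/\gamma_3=1-O(1/N)$. Since also $\omega_1/\omega_3=1-\sigma_1/\sigma_{2m+1}$, we obtain $\eta=1-O(1/N)$.

The same small ratio $\zeta$ keeps the other active modes out of the output port. In the steady state, mode $k$ emits there the power
\[
 2\varepsilon^3\gamma_{Ok}\omega_k\Lambda^2|a_k^\st|^2\le
 4P_*\,\frac{\gamma_{Ok}}{\gamma_k}\cdot\frac{\omega_k\gamma_k|a_k^\st|^2}{\omega_3\gamma_3}.
\]
For $k=2,3,4$ we have $\gamma_{Ok}/\gamma_k\le4\zeta/3$. The last fraction is at most $b^2Y$, $b^2$ and $\nu^3/(1-b)^2$, respectively, and these sum to at most $\mu$ by Eq.~\eqref{eq:balance}. The total leakage is thus
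\begin{equation}\label{eq:leak}
 P_{\mathrm{leak}}\le\tfrac{16}{3}\zeta\mu P_*\le4\zeta P_P .
\end{equation}

The principal example of Ref.~\cite{Lee} has $\rho_\infty=3/2$, exactly the value used there, so its preload needs to change only by $O(1/N)$. At $\rho_\infty$ we have $\tan^2\beta=2$, and $e_H$ is parallel to $(\sqrt M\delta_0,\sqrt I\alpha_0)$. Because $W$ is homogeneous, $\mathsf T(e_H,\cdot,\cdot)$ is then proportional to $\mathsf K$, and the ratio of cubic constants in Eq.~\eqref{eq:gh} is $4$. For large $N$ and $G$, this gives $\zeta\approx64\sqrt3\pi/(81N)$ and $\eta\approx1-3.2/N$.

\section{Acoustic Transistor With Power Gain}

We can now describe the response of the full lattice to a time-dependent control. We call the envelopes $(\ell,T)$-\textit{admissible} if
\begin{itemize}
\item they are continuously differentiable, with $|\mu'|+|\chi'|\le\ell$, except for jumps at times $0=\tau_0<\tau_1<\cdots$ that are at least $T$ apart;
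\item at each jump with $n\ge1$, the product $\chi(\tau_n^+)\overline{\chi(\tau_n^-)}$ is real and nonnegative.
\end{itemize}
This class includes slow amplitude and phase modulation and small frequency offsets. It also includes infinite trains of on--off pulses, each with its own amplitude and phase.

\medskip
\noindent\textbf{Main result.} \textit{For every conservative crystal satisfying Eq.~\eqref{eq:class}, there are constants $N_0$ and $C_0$, depending only on $q$ and $r$, with the following property. Let $N=3m\ge N_0$ with $m\equiv5\pmod6$ prime, let $G\ge2$, and let $0<\nu\le1/(NG)$. Choose the preload and ports as in Section 4. Then there are $\varepsilon_0,T,\lambda,C>0$ such that, for $0<\varepsilon\le\varepsilon_0$, $0\le\ell\le\varepsilon_0$ and all $(\ell,T)$-admissible envelopes, the solution of Eqs.~\eqref{eq:eom}, \eqref{eq:port} and \eqref{eq:inputs} that starts from rest exists for all $t\ge0$. For $\tau_n\le\varepsilon t<\tau_{n+1}$, it satisfies}
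\begin{equation}\label{eq:main}
 \Big|\wout_O+\frac{\sqrt G}{D}\,\win_C-w_{\mathrm{leak}}\Big|
 \le C\left(\varepsilon+\ell+e^{-\lambda(\varepsilon t-\tau_n)}\right)\sqrt{P_*}.
\end{equation}
\textit{Here $D$ depends only on the present values of $P_P$ and $P_C$, through Eqs.~\eqref{eq:D} and \eqref{eq:balance}. Moreover:}
\begin{enumerate}
\item[(i)] \textit{The wave $w_{\mathrm{leak}}$ consists of tones at $\omega_2$, $\omega_3$ and $\omega_4$, with total power at most $C_0P_P/N$.}
\item[(ii)] \textit{We have $1\le D\le1+G\nu$ whenever $(G-1)P_C\le\eta\Psat$, and $\eta\ge1-C_0/N$.}
\item[(iii)] \textit{For all $|\chi|\le3$, the signal power $P_O=GP_C/D^2$ satisfies}
\[
 \left|P_O-\min\{GP_C,\Psat\}\right|\le C_0\left(N^{-1}+G^{-1/2}\right)P_P .
\]
\item[(iv)] \textit{If $\chi=0$ and $\mu$ is constant after some time, the output converges to a periodic wave with no component at the signal frequency $\omega_1$.}
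\end{enumerate}

Items (i)--(iii) are Eqs.~\eqref{eq:leak}, \eqref{eq:flat} and \eqref{eq:char}. In the Appendix we prove that the exact amplitudes follow the steady state,
\begin{equation}\label{eq:track}
 \left|a(\tau)-a^\st(\mu(\tau),\chi(\tau))\right|\le C\left(\varepsilon+\ell+e^{-\lambda(\tau-\tau_n)}\right).
\end{equation}
Inserting this into Eq.~\eqref{eq:out} gives Eq.~\eqref{eq:main}. Item (iv) is proved there as well.

The characteristic has the cutoff, active and saturation regions of a bipolar transistor. Without a control wave the device is off, and it returns to this state after every pulse. In the active region the output is an inverted copy of the control, whatever its phase. The gain there is the prescribed ratio $G=\gamma_{O1}/\gamma_{C1}$, with a compression that can be made arbitrarily small through $\nu$, while the primary power may vary by a factor of four. By Eq.~\eqref{eq:out}, the steady reflection coefficient of the control is $1/D-1$, so the input is also matched to the same accuracy.

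At $\mu=2$ we have $\Psat=P_P$. At the end of the active region, the added power $P_O-P_C$ is then $(1-O(1/N))P_P$ for every $G\ge2$. No passive device can add more power than it is supplied with, so this efficiency is asymptotically optimal. The length needed for a given efficiency does not grow with the gain. In comparison, Eq.~\eqref{eq:nogo} limits the linear mechanism to unit gain.

The clamp mode is also what separates this device from an ordinary resonant parametric amplifier. To see this, delete mode 4 from Eq.~\eqref{eq:avg} and choose $\Lambda$ so that $\Gamma^2=\gamma_1\gamma_2$. A stable off state then requires $\mu\le1$. The steady state satisfies $b(1+Y)=\mu$ with $Y=\gamma_1|a_1|^2/\gamma_3$. Its gain is at most $(1-b^2)^{-2}$, and $P_O\le4P_*Y$. A gain $G$ therefore forces $1-b\le G^{-1/2}$ and
\[
 P_O/P_P\le4(1-b)/b^3=O(G^{-1/2}).
\]
Without the competing process, the efficiency tends to zero at large gain.

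\section{Conclusions and Future Challenges}

We have proved that a uniform variable stiffness PC can switch and amplify a control wave with any prescribed power gain, while converting all but $O(1/N)$ of the primary power. The result concerns the nonlinear lattice itself and holds for arbitrarily long signals.

Several limitations remain. The result is asymptotic, and we have not estimated $\varepsilon_0$, $T$ or $\lambda$, which depend on $N$, $G$ and $\nu$. The device is therefore narrowband and may be slow. Its primary wave needs no critical bias, but the preload must be tuned, and Eq.~\eqref{eq:zeta} must hold to a relative accuracy better than $1/G$. We have also assumed a nonreflecting output, so the stability of cascaded stages is open. Natural next steps are to obtain explicit tolerances, to treat couplings $\kappa\ge9/25$, and to test the mechanism numerically and experimentally.

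\section*{Appendix}

\subsection*{Absence of further resonances}

We prove the claim made at the end of Section 3.1. Let $\xi=e^{\ii x}$, a primitive $4N$-th root of unity. Let $\val$ be an extension of the $2$-adic valuation to the algebraic numbers, with $\val2=1$. If the order of a root of unity $\xi^l$ is not a power of two, then $\val(1-\xi^l)=0$ \cite{Washington}. The number $2\sin(lx/2)$ is $1-\xi^l$ times a root of unity, and $N$ is odd. For integers $0<l\le2N$, we therefore have
\begin{equation}\label{eq:val}
 \val\big(2\sin(lx/2)\big)=
 \begin{cases}1,&l=2N,\\ 1/2,&l=N,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\val\sigma_j=0$ and $\val R_N=1$. In units of $c_L$, the lower frequencies have valuation $0$ and the higher ones have valuation $1$. As $\sigma_j$ increases with $j$, all frequencies are distinct.

Now consider three modes, possibly repeated, whose frequencies have a vanishing signed sum. Assume that their index sum is odd, as $B\ne0$ requires, and that one of them is active. There are three cases.

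\textit{One lower and two higher modes.} This is impossible, since exactly one term has valuation $0$.

\textit{Two lower modes and one higher mode.} Here $R_N\sigma_l=\sigma_j\pm\sigma_k$ with $j\ge k$. We factor
\[
 \sigma_j\pm\sigma_k=2\sin\frac{(j\pm k)x}{2}\cdot2\sin\frac{(2N-(j\mp k))x}{2}.
\]
If $j>k$, Eq.~\eqref{eq:val} shows that the valuation is at most $1/2$, whereas it must be $1$. Thus $j=k$, and
\[
 \sigma_j/\sigma_{2m}=\sigma_l/\sigma_{2m+1}.
\]
If $j=2m$ or $l=2m+1$, this is the resonance $\omega_3=2\omega_4$. If $l=1$, it gives $\sigma_j<\sigma_1$, which is impossible. For $l=2m-1$, note that $\sigma_{n-2}/\sigma_n=\cos2x-\sin2x\cot nx$ increases with $n$. Hence
\[
 \frac{\sigma_{2m-2}}{\sigma_{2m}}<\frac{\sigma_{2m-1}}{\sigma_{2m+1}}<\frac{\sigma_{2m-1}}{\sigma_{2m}},
\]
and $j$ would lie strictly between $2m-2$ and $2m-1$.

\textit{Three modes of one branch.} Here $\pm\sigma_j\pm\sigma_k\pm\sigma_l=0$, with $\ii\sigma_j=\xi^j-\xi^{-j}$. Applying the automorphism $\xi\mapsto\xi^{2N+1}=-\xi$ shows that the terms of odd index and those of even index cancel separately. A single term cannot vanish, so the three indices have the same parity. They are therefore all odd, which excludes the clamp mode. The branch is thus the higher one, and one index is congruent to $\pm1$ modulo $m$.

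We finish with a standard argument for vanishing sums of roots of unity \cite{Mann}. Write $\xi=\xi_1\xi_2$, where $\xi_1$ has order $12$ and $\xi_2$ has order $m$. The only linear relations among $1,\xi_2,\dots,\xi_2^{m-1}$ over $\mathbb Q(\xi_1)$ have all coefficients equal. Our six exponents occupy fewer than $m$ residue classes modulo $m$, so the terms in each class sum to zero.

The class of $1$ is occupied, and it contains at most one term from each sine. It cannot contain exactly one term. If it contained exactly two, taking imaginary parts would show that two signed sines cancel, and the third would vanish. All three indices are therefore odd and congruent to $\pm1$, so they belong to $\{1,2m-1,2m+1\}$. Since $2\omega_2<\omega_1<\omega_3<2\omega_1$, the only relation among these modes is $\omega_3=\omega_1+\omega_2$.

\subsection*{Attraction to the steady state}

From here on, $N$, $G$ and $\nu$ are fixed, and constants may depend on them. Let $a$ collect all complex amplitudes and the two scaled rigid velocities. Write $\pp=(\mu,\chi)$, and let $a'=F(a,\pp)$ be the complete averaged system of Section 3.2.

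We first prove local contraction. At $a^\st$, the Jacobian of $F$ splits into the active block and a negative diagonal block. For an active perturbation $\Delta$, the terms linear in $\Delta_3$ cancel in the real scalar product, leaving
\begin{align*}
 \langle\Delta,\partial_aF\,\Delta\rangle
 &=-\sum_{k=1}^4\gamma_k|\Delta_k|^2+b\re\left(2\Gamma\Delta_1\Delta_2+\gamma_4\Delta_4^2\right)\\
 &\le-(1-b)\sum_{k=1}^4\gamma_k|\Delta_k|^2 .
\end{align*}
Here we used $\Gamma^2<\gamma_1\gamma_2$. The parameter set is compact and $b<1$ on it. Hence there are $r_0,\lambda>0$ such that, for all $\pp$ and all perturbations,
\begin{equation}\label{eq:contract}
 \langle\Delta,\partial_aF(a,\pp)\Delta\rangle\le-2\lambda|\Delta|^2
 \quad\text{if }|a-a^\st(\pp)|\le r_0 .
\end{equation}

Switching is a large perturbation, so we need a nonlocal statement as well. Fix $\pp$. We claim that the averaged solution converges to $a^\st(\pp)$ if it starts at $0$, or at $a^\st(\mu^-,\chi^-)$ with $\chi\overline{\chi^-}\ge0$.

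The inactive components remain zero. Equation \eqref{eq:avg} is invariant under $(a_1,a_2,\chi)\mapsto(e^{\ii\varphi}a_1,e^{-\ii\varphi}a_2,e^{\ii\varphi}\chi)$, so we may assume $\chi,\chi^-\ge0$. The solution is then real. With $U=a_1+a_2$, $V=a_1-a_2$ and $\gamma_\pm=(\gamma_2\pm\gamma_1)/2\ge0$, it obeys
\begin{align*}
 U'&=(\Gamma a_3-\gamma_+)U+\gamma_-V+f_1,\\
 V'&=-(\Gamma a_3+\gamma_+)V+\gamma_-U+f_1,\\
 a_3'&=\gamma_3(\mu-a_3)-\tfrac14\Gamma(U^2-V^2)-\tfrac12\gamma_4a_4^2,\\
 a_4'&=\gamma_4(a_3-1)a_4+f_4 .
\end{align*}
Since $\Gamma^2<\gamma_1\gamma_2\le\gamma_2^2$, Eq.~\eqref{eq:steady} shows that $U,V,a_4\ge0$ initially.

Suppose that $f_1>0$. Then $U$, $V$ and $a_4$ are positive for $\tau>0$, and so are their steady values. We use a logarithmic function of the type introduced by Volterra in population dynamics (see Ref.~\cite{Goh}):
\[
 \mathcal L=\tfrac12(a_3-b)^2+\tfrac12\Phi(a_4)+\tfrac14\Phi(U)+\tfrac14\Phi(V).
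\]
For a variable $y$ with steady value $y^\st$, we have set $\hat y=y/y^\st$ and
\[
 \Phi(y)=(y^\st)^2\left[\tfrac12(\hat y^2-1)-\ln\hat y\right],\qquad
 \frac{d\Phi}{d\tau}=\left(y^2-(y^\st)^2\right)\frac{y'}{y}.
\]
Subtract the steady equations from those for $a_3'$, $a_4'/a_4$, $U'/U$ and $V'/V$. In $\mathcal L'$, the products of $a_3-b$ with $y^2-(y^\st)^2$ then cancel. With $\psi(y)=(y-1)^2(y+1)/y$, what remains is
\begin{equation}\label{eq:lyap}
\begin{split}
 \mathcal L'={}&-\gamma_3(a_3-b)^2-\tfrac12f_4a_4^\st\,\psi(\hat a_4)
 -\tfrac14f_1\left[U^\st\psi(\hat U)+V^\st\psi(\hat V)\right]\\
 &-\tfrac14\gamma_-U^\st V^\st(\hat U-\hat V)^2\Big(1+\frac1{\hat U\hat V}\Big).
\end{split}
\end{equation}
This is negative except at $a^\st$. The sublevel sets of $\mathcal L$ are compact subsets of the region $U,V,a_4>0$, so the solution converges to $a^\st$.

If $f_1=0$, we replace $\Phi(U)$ and $\Phi(V)$ by $U^2/2$ and $V^2/2$. The last two terms of Eq.~\eqref{eq:lyap} become
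\[
 -\tfrac12\left(\gamma_1a_1^2+\gamma_2a_2^2-2\Gamma b\,a_1a_2\right),
\]
which is negative definite. The same conclusion follows in the region $a_4>0$, and the claim is proved.

Finally, the convergence is uniform. Each of these solutions enters the open ball of radius $r_0/4$ about $a^\st(\pp)$, and so do those with nearby data. By Eq.~\eqref{eq:contract}, they never leave it. The permitted pairs of initial point and parameter form a compact set. There is thus a single time $T_0$ after which all these solutions lie in their balls, and they are uniformly bounded before that time.

\subsection*{Validity of the description for all times}

We use first-order averaging near an attractor \cite{Sanders}, and give the argument in full because the envelopes can jump. The exact equation \eqref{eq:modal} has the form
\[
 a'=F(a,\pp)+\widetilde F(a,\pp,t)+\varepsilon\mathcal R(a,t,\varepsilon).
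\]
Here $\widetilde F$ is a finite sum of terms $e^{\ii\Omega t}$ with $\Omega\ne0$, whose coefficients are polynomials in $a$, $\pp$ and their conjugates. On any bounded set of $a$, and for small $\varepsilon$, all $\delta_n$ and $\alpha_n$ stay near their positive static values. Thus $\mathcal R$ and $\partial_a\mathcal R$ are bounded there, uniformly in $t$.

Let $\mathcal H$ be the termwise primitive of $\widetilde F$ in $t$, and set $\tilde a=a-\varepsilon\mathcal H(a,\pp,t)$. Between jumps, and as long as $a$ stays in a fixed bounded set,
\begin{equation}\label{eq:near}
 \tilde a'=F(\tilde a,\pp)+O(\varepsilon).
\end{equation}
The error term is $O(\varepsilon)$ together with its derivative in $\tilde a$. At a jump, $a$ is continuous and $\tilde a$ changes by $O(\varepsilon)$. We take the bounded set to be a ball that contains, with a margin of $r_0+1$, all the averaged solutions considered above.

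We argue by induction over the jumps. Suppose that $\tilde a(\tau_n^+)$ lies within a distance $r_1$ of $a^\st(\pp(\tau_n^-))$, or of $0$ if $n=0$. Compare $\tilde a$ with the averaged solution that starts at that point and has the frozen parameter $\pp(\tau_n^+)$. By Gronwall's inequality, their distance on $[\tau_n,\tau_n+T_0]$ is at most $C(r_1+\varepsilon+\ell)$. We fix $r_1$ and $\varepsilon_0$ so small that this is below $r_0/4$, which also keeps $a$ in the bounded set.

Let $E=|\tilde a-a^\st(\pp(\tau))|$. Since $a^\st$ is Lipschitz in $\pp$, we have $E\le3r_0/4$ at $\tau_n+T_0$ if $\varepsilon_0$ is small. While $E\le r_0$, Eqs.~\eqref{eq:contract} and \eqref{eq:near} give $E'\le-2\lambda E+C(\varepsilon+\ell)$. For small $\varepsilon_0$, $E$ cannot reach $r_0$ before the next jump, and
\[
 E\le r_0e^{-\lambda(\tau-\tau_n-T_0)}+C(\varepsilon+\ell).
\]
Choose $T>T_0$ with $r_0e^{-\lambda(T-T_0)}\le r_1/2$. Then reduce $\varepsilon_0$ so that the last term and the jump of $\tilde a$ together are at most $r_1/2$. The induction hypothesis now holds at $\tau_{n+1}$, and it holds at $\tau_0$ because $a(0)=0$. This proves global existence. Enlarging $C$ to cover the intervals of length $T_0$ gives Eq.~\eqref{eq:track}.

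It remains to prove item (iv). Once $\chi=0$ and $\mu$ is constant, the forcing has period $2\pi/\omega_4$, so the solution shifted by one period is again a solution. Its amplitudes are the shifted amplitudes multiplied by $e^{2\pi\ii\omega_k/\omega_4}$. These factors equal one for $k=3,4$, which are the only nonzero components of $a^\st$. Both solutions therefore eventually stay within $O(\varepsilon)$ of $a^\st$.

By Eq.~\eqref{eq:contract} and the derivative bound in Eq.~\eqref{eq:near}, their difference decays exponentially. The bond deformations and velocities on successive periods thus form a Cauchy sequence, and the output converges to a wave of period $2\pi/\omega_4$. Since $\omega_4<\omega_1<2\omega_4$, this wave has no component at $\omega_1$.

\begin{thebibliography}{99}

\bibitem{Maldovan} M. Maldovan, 2013, Sound and heat revolutions in phononics, Nature, 503, 209--217.

\bibitem{Boechler} N. Boechler, G. Theocharis, and C. Daraio, 2011, Bifurcation-based acoustic switching and rectification, Nature Materials, 10, 665--668.

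\bibitem{LiSwitch} F. Li, P. Anzel, J. Yang, P. G. Kevrekidis, and C. Daraio, 2014, Granular acoustic switches and logic elements, Nature Communications, 5, 5311.

\bibitem{Hatanaka} D. Hatanaka, I. Mahboob, K. Onomitsu, and H. Yamaguchi, 2013, A phonon transistor in an electromechanical resonator array, Applied Physics Letters, 102, 213102.

\bibitem{Liang} B. Liang, W.-W. Kan, X.-Y. Zou, L.-L. Yin, and J.-C. Cheng, 2014, Acoustic transistor: Amplification and switch of sound by sound, Applied Physics Letters, 105, 083510.

\bibitem{Bilal} O. R. Bilal, A. Foehr, and C. Daraio, 2017, Bistable metamaterial for switching and cascading elastic vibrations, Proceedings of the National Academy of Sciences, 114, 4603--4606.

\bibitem{Khomeriki} M. Malishava and R. Khomeriki, 2015, All-phononic digital transistor on the basis of gap-soliton dynamics in an anharmonic oscillator ladder, Physical Review Letters, 115, 104301.

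\bibitem{Malishava} M. Malishava, 2016, All-phononic amplification in coupled cantilever arrays based on gap soliton dynamics, arXiv:1609.00855.

\bibitem{Romero} E. Romero, N. P. Mauranyapin, T. M. F. Hirsch, R. Kalra, C. G. Baker, G. I. Harris, and W. P. Bowen, 2022, Scalable nanomechanical logic gate, arXiv:2206.11661.

\bibitem{HPC} F. Li, C. Chong, J. Yang, P. G. Kevrekidis, and C. Daraio, 2014, Wave transmission in time- and space-variant helicoidal phononic crystals, Physical Review E, 90, 053201.

\bibitem{Lee} G.-Y. Lee, C. Chong, P. G. Kevrekidis, and J. Yang, 2016, Wave mixing in coupled phononic crystals via a variable stiffness mechanism, arXiv:1603.05316.

\bibitem{Kim} J. Kim, 2026, An optical transistor of the nonlinear resonant structure, arXiv:2601.15638.

\bibitem{Roy} A. Roy and M. Devoret, 2018, Quantum-limited parametric amplification with Josephson circuits in the regime of pump depletion, arXiv:1801.10115.

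\bibitem{Hougland} N. M. Hougland, Z. Li, R. Kaufman, B. Mesits, R. S. K. Mong, M. Hatridge, and D. Pekker, 2024, Pump-efficient Josephson parametric amplifiers with high saturation power, arXiv:2402.12586.

\bibitem{Zirngibl} M. Zirngibl, 1991, Gain control in erbium-doped fibre amplifiers by an all-optical feedback loop, Electronics Letters, 27, 560--561.

\bibitem{Malik} R. Malik and M. E. Marhic, 2012, Experimental study of all-optical gain-clamped fiber optical parametric amplifier, IEEE Photonics Technology Letters, 24, 664--666.

\bibitem{Rink} B. Rink, 2000, Symmetry and resonance in periodic FPU chains, arXiv:nlin/0007017.

\bibitem{Bustamante} M. D. Bustamante, K. Hutchinson, Y. V. Lvov, and M. Onorato, 2018, Exact discrete resonances in the Fermi-Pasta-Ulam-Tsingou system, arXiv:1810.06902.

\bibitem{Washington} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd edn., Chapters 1--2 (Springer, New York, 1997).

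\bibitem{Mann} H. B. Mann, 1965, On linear relations between roots of unity, Mathematika, 12, 107--117.

\bibitem{Goh} B. S. Goh, 1977, Global stability in many-species systems, The American Naturalist, 111, 135--143.

\bibitem{Sanders} J. A. Sanders, F. Verhulst, and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd edn. (Springer, New York, 2007).

\end{thebibliography}
\end{document}
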